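\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{The Dynamic Stacker Crane Problem in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vehicle of unit capacity serves a Poisson stream of requests, whose pickup and delivery points have different densities. The goal is to minimize the mean time in the system as the load $\rho$ tends to one. For every pair of densities bounded above and below on a cube of dimension $d\ge2$, we prove a lower bound for all policies and construct a policy that attains it up to a factor $\log^4(1/(1-\rho))$. In the plane, under a margin condition, the policy is optimal up to a constant and the delay has order $(1-\rho)^{-1}$, whereas equal densities force a delay of order at least $(1-\rho)^{-2}$. The proofs combine optimal transport with load balancing.
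\end{abstract}

\section{Introduction}

The queueing theory of vehicle routing goes back to \citet{BvR91}. They studied a server that travels to requests arriving at random points of the plane, and found that the optimal delay grows like $(1-\rho)^{-2}$ as the load $\rho$ approaches one. This is much worse than the order $(1-\rho)^{-1}$ of an ordinary queue. The reason is that travel between requests becomes cheap only when many of them are waiting.

In taxi services and one-way vehicle sharing, each request has both a pickup point and a delivery point, and the vehicle carries one request at a time. This is the \emph{dynamic stacker crane problem}. \citet{SwiPap99} studied it for uniformly distributed points. \citet{PavTreFra10} obtained heavy traffic bounds of order $(1-\rho)^{-3}$ in three dimensions, assuming that pickups and deliveries have the same density. This assumption excludes, for instance, any morning commute. \citet{TrePavFra13} removed it from the study of stability. They showed that the load must then include the Wasserstein distance between the two densities, which is the unavoidable empty travel per request. They left open the order of the optimal delay and the design of a policy that attains it. To our knowledge, these questions have remained open for unequal densities.

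The present paper answers them, up to a logarithmic factor, for all densities that are bounded above and below. Place the delivery density on the floor of a room and the pickup density at height $r$, and let $\Phi(r)$ be the resulting increase in their Wasserstein distance. Put $\eps=1-\rho$ and define $\tau$ by $\Phi(\tau)=\eps$. We show that the optimal mean system time $T^\star$ satisfies
\begin{equation}\label{eq:main}
c\Big(\frac1\eps+\frac{\eps}{\tau^{d+1}}\Big)\le T^\star\le
C\Big(\frac1\eps+\frac{\eps}{\tau^{d+1}}\log^4\frac1\eps\Big);
\end{equation}
see Theorems~\ref{th:upper} and~\ref{th:lower}. Both bounds hold for each pair of densities, and neither requires smoothness. If $\Phi(r)$ has order $r^{1+\alpha}$, the exponent of $1/\eps$ in the delay is
$$
\max\Big\{1,\frac{d-\alpha}{1+\alpha}\Big\}.
$$
Equal densities are the worst case, $\alpha=0$. Larger values of $\alpha$ follow from a \emph{margin condition}, which says that few empty trips are very short. In the plane, when $\alpha>1/2$, the logarithm disappears and our policy is optimal up to an explicit constant. This covers every model with constant densities on polygonal zones, none of which is exactly balanced.

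Imbalance helps because a vehicle that must make an empty trip of length $\delta$ anyway can deviate sideways by $r$ at a cost of order $r^2/\delta$. Our policy therefore sorts waiting requests into bins shaped like tubes, of width $\tau$ and of varying length, that follow the empty trips. It keeps a small stock in each bin by slightly biasing the bin to which a new request is sent.

Several ingredients have antecedents. The tradeoff between stock and matching cost was analyzed, by a multiscale method, in the dynamic matching model of \citet{Kan21}. \citet{BanFel22} used flows at all scales to bias local choices and keep loads within a polylogarithmic range. Transport through finitely many hubs appears in \citet{For19}, and the cost that defines $\Phi$ was used by \citet{LiSanWan14} to study regularity in Monge's problem. Our direction estimates are approximate versions of the classical non-crossing property of transport rays; see \citet{CafFelMcC02}.

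\section{Description of the problem}

\subsection{Requests and policies}

Let $\Omega=[0,1]^d$ with $d\ge2$. Requests arrive at the times $t_1<t_2<\dots$ of a Poisson process of rate $\lambda$. Request $i$ has a pickup point $X_i\sim\mu$ and a delivery point $Y_i\sim\nu$, both revealed on arrival. These points are mutually independent and independent of the arrival times. The laws $\mu$ and $\nu$ have densities on $\Omega$, denoted by the same letters, with values in $[1/B,B]$.

The vehicle has unit speed, carries at most one request, and can unload it only at its delivery point. A \emph{policy} is a non-anticipating, possibly randomized rule for driving the vehicle. It may depend on $\lambda,\mu,\nu$. If $N(t)$ is the number of requests that have arrived by time $t$ and are not yet delivered, the \emph{mean system time} is defined, in accordance with Little's law, by
$$
T=\limsup_{t\to\infty}\frac1{\lambda t}\int_0^t\E N(s)\ud s .
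$$
Its infimum over all policies is $T^\star$.

Let $W$ be the minimum of $\int|x-y|\ud\pi(y,x)$ over couplings $\pi$ of $\nu$ and $\mu$. By Kantorovich--Rubinstein duality there is a $1$-Lipschitz function $u$ with $\int u\ud(\mu-\nu)=W$. Define the \emph{work} of a request by
$$
\xi=|X-Y|+u(X)-u(Y)\in[0,2\sqrt d\,],
$$
and let $\xi_{\max}$ be its essential supremum. The load of \citet{TrePavFra13} is $\rho=\lambda(\E|X-Y|+W)=\lambda\E\xi$. We assume that $\eps=1-\rho\in(0,1/2)$. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $d$ and $B$. In particular $\lambda\asymp1$.

For a $1$-Lipschitz function $v$, put $c_v(y,x)=|x-y|-v(x)+v(y)\ge0$. Then
\begin{equation}\label{eq:tri}
c_v(y,z)+c_v(z,x)-c_v(y,x)=|z-y|+|x-z|-|x-y|\ge0 .
\end{equation}
The time needed to serve request $i$ from position $y$ equals
\begin{equation}\label{eq:trip}
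\xi_i+c_u(y,X_i)+u(Y_i)-u(y).
\end{equation}
The last two terms telescope along a route, so $c_u$ measures wasted time.

\subsection{The lifted cost and the margin condition}

For $r>0$ let $\ell_r(z)=\sqrt{|z|^2+r^2}$ and $g_r(z)=\ell_r(z)-|z|$. Note that $r^2/(2\ell_r)\le g_r\le r^2/\ell_r$. Define
$$
\Phi(r)=\min_\pi\int\ell_r(x-y)\ud\pi(y,x)-W,
$$
where $\pi$ again ranges over couplings of $\nu$ and $\mu$. The function $\Phi$ is continuous and strictly increasing, and $r^2\lesssim\Phi(r)\le r$ for $r\le1$. Define $\tau$ and $\Lambda(\eps)$ by
$$
\Phi(\tau)=\eps,\qquad \Lambda(\eps)=\eps\,\tau^{-(d+1)} .
$$
Thus $\eps^{-(d-1)/2}\lesssim\Lambda(\eps)\le\eps^{-d}$ for small $\eps$. If $\mu=\nu$, then $\Phi(r)=r$ and $\Lambda(\eps)=\eps^{-d}$.

The following condition is named after its analogue in classification \citep{Tsy04}. Our theorems do not need it, but it helps to evaluate them.

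\medskip
\noindent{\sc Margin condition.} The pair $(\mu,\nu)$ satisfies the margin condition with parameter $\alpha\in(0,1)$ if some coupling $\pi$ that attains $W$ has $\pi(|x-y|\le t)=O(t^\alpha)$ as $t\to0$.

\begin{prop}\label{prop:margin}
(i) The margin condition implies $\Phi(r)=O(r^{1+\alpha})$.

(ii) For each $\alpha\in(0,1)$ there is a pair for which $\Phi(r)$ has exact order $r^{1+\alpha}$.

(iii) Suppose that $\Omega$ is divided into finitely many polytopes, on each of which either $\mu-\nu\ge\Delta$ or $\mu-\nu\le-\Delta$, where $\Delta>0$. Then the margin condition holds for every $\alpha<1$.
\end{prop}
{\bf Proof.} Constants in this proof may depend on the pair. For (i), use $\Phi(r)\le\int\min(r,r^2/|x-y|)\ud\pi$.

For (ii), let $\sigma(t)=\frac12(t(1-t))^{1/\alpha}$, so that $|\sigma'|\le1/2$ on $[0,1]$. Take $\mu=1$ and $\nu(y)=1+\sigma'(y_1)$. Projection on the first coordinate does not increase the cost, and in one dimension the monotone map is optimal for convex costs. Hence moving $y_1$ to $y_1+\sigma(y_1)$ is optimal for every $r\ge0$. It follows that $\Phi(r)\asymp\int_0^1r^2/(r+\sigma)\ud t\asymp r^{1+\alpha}$.

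For (iii), we use Theorems~1.4 and~1.5 of \citet{Kla17}. Since $\mu\ne\nu$ almost everywhere, they disintegrate Lebesgue measure on $\Omega$ into measures $m_I$ on the interiors $I$ of the maximal segments along which $u$ increases at unit speed. Almost every $m_I$ has a density $j$ with $j^{1/(d-1)}$ concave, and satisfies $\int(\mu-\nu)\ud m_I=0$. An optimal coupling moves mass forward along these segments. So the integral $F(z)$ of $\mu-\nu$ against $m_I$ beyond a point $z\in I$ is nonnegative, and the coupling that is monotone on each $I$ is also optimal. It sends $z$ to the point $z'$ with $\int_z^{z'}\mu\ud m_I=F(z)$.

Suppose that $z$ is at distance at least $2t$ from the ends of $I$ and from the faces of the polytopes. By concavity, $j\asymp j(z)$ on $[z-t,z+t]$. Comparing $F(z)$ with $F(z+t)$ or with $F(z-t)$, according to the sign of $\mu-\nu$, gives $F(z)\gtrsim tj(z)$. Hence $z'-z\gtrsim t$.

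It remains to bound the volume of the other points. Those within $2t$ of a face have volume $O(t)$. Almost every $I$ meets a face, because $\mu-\nu$ changes sign on it. So the segments of length at most $s$ fill a volume $O(s)$. On a segment of length between $s/2$ and $s$, concavity shows that a fraction $O(t/s)$ of the mass lies within $2t$ of the ends. Summing over dyadic $s\ge t$ gives a total volume $O(t\log(1/t))$. \epr

\subsection{Geometry of the lifted problem}\label{sec:geo}

Fix $r\in(0,1]$ and write $\ell=\ell_r$, $g=g_r$. We need two elementary facts. First, for nonzero vectors $v,v'$,
\begin{equation}\label{eq:angle}
|v|+|v'|-|v+v'|\ge\frac14\min(|v|,|v'|)\Big|\frac v{|v|}-\frac{v'}{|v'|}\Big|^2 .
\end{equation}
This follows by expanding $(|v|+|v'|)^2-|v+v'|^2$. Second, let $\delta=|x-y|>0$. Suppose that $z$ is within $\kappa r$ of a point of $[y,x]$ that is at distance at least $\delta/4$ from both ends. Then
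\begin{equation}\label{eq:detour}
|z-y|+|x-z|\le\delta+\frac{3\kappa^2r^2}\delta,\qquad
\ell(z-y)+\ell(x-z)\le\delta+\frac{3(1+\kappa^2)r^2}\delta .
\end{equation}
To see this, apply $\sqrt{a^2+b}\le a+b/(2a)$ to each term and note that the linear terms cancel.

Let $\pi$ attain the minimum that defines $\Phi(r)$. Duality on $\Omega\times[0,r]$ gives a $1$-Lipschitz function $U$ such that $\psi=U(\cdot,0)$ and $\varphi=U(\cdot,r)$ satisfy
\begin{equation}\label{eq:dual}
\varphi(x)-\psi(y)\le\ell(x-y),\quad\text{with equality on }\operatorname{supp}\pi .
\end{equation}
Put $h=\varphi-\psi$, so that $h\le r$. By \eqref{eq:dual} and the Lipschitz property of $\varphi$, for all $x,y\in\Omega$,
\begin{equation}\label{eq:h}
h(x)\le c_\psi(y,x)+g(x-y),\qquad h(x)\le c_\psi(y,x)+h(y).
\end{equation}
The first is an equality on $\operatorname{supp}\pi$. This set projects onto $\Omega$, so $h>0$.

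For $s=(y,x)\in\operatorname{supp}\pi$, write $\ell_s=\ell(x-y)$. Let $M_s$ be the part of $[y,x]$ within $|x-y|/8$ of its midpoint, and define the \emph{tube}
$$
\cT_s=\{z\in\Omega:\operatorname{dist}(z,M_s)<r/12\}.
$$
Its volume is at least $c\,\ell_sr^{d-1}$.

\begin{lem}\label{lem:h}
For every $s=(y,x)\in\operatorname{supp}\pi$, we have $h\asymp r^2/\ell_s$ on $\cT_s$, and $c_\psi(y,x)\le h(x)\lesssim r^2/\ell_s$. Consequently
\begin{equation}\label{eq:inth}
\int_\Omega h\asymp\int\frac{r^2}{\ell_s}\ud\pi(s)\asymp\Phi(r).
\end{equation}
\end{lem}
{\bf Proof.} Write $\delta=|x-y|$. For $z\in\cT_s$, the Lipschitz property and \eqref{eq:dual} give
$$
\ell_s-|z-y|-|x-z|\le h(z)\le\ell(z-y)+\ell(x-z)-\ell_s .
$$
By the triangle inequality and \eqref{eq:detour}, the left side is at least
$g(x-y)-\min\{r/6,\,r^2/(48\delta)\}\ge r^2/(4\ell_s)$. The right side is at most $4r^2/\delta$. Since also $h\le r$, the first claim follows.

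For the bound at the endpoint $x$, we may assume that $\delta>r$. We will find another pair in the support whose segment passes near $x$ and continues well beyond it. Let $\kappa\le1/100$ be small, and let $V$ be the set of points of $\Omega$ within $\kappa r$ of $M_s$. Until $\kappa$ is fixed, constants do not depend on it. We have $\nu(V)\gtrsim\kappa^{d-1}r^{d-1}\delta$.

Take $(w,z)\in\operatorname{supp}\pi$ with $w\in V$. Use coordinates $(z_\parallel,z_\perp)\in\R\times\R^{d-1}$ in which $y=(-\sigma,0)$ and $w=(\sigma,0)$, with $\sigma>0$. The angle between $w-y$ and $x-y$ has sine at most $3\kappa r/\delta$. Hence
$$
|x_\perp|\le3\kappa r,\qquad \sigma+\delta/3\le x_\parallel\le\delta .
$$
By \eqref{eq:dual},
$$
\ell(z-y)-\ell(z-w)\ge\ell(x-y)-\ell(x-w)=:2a,\qquad 0<a<\sigma .
$$
So $(z,r)$ lies on or inside the sheet through $(x,r)$ of a hyperboloid with foci $(y,0)$ and $(w,0)$. That is, $z_\parallel>a$ and
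\begin{equation}\label{eq:hyp}
|z_\perp|^2+r^2\le(|x_\perp|^2+r^2)\,\frac{z_\parallel^2-a^2}{x_\parallel^2-a^2},
\qquad\text{where } x_\parallel^2-a^2\ge\delta^2/9 .
\end{equation}
Dropping $|z_\perp|^2$ gives $z_\parallel\ge x_\parallel-9\kappa^2\delta$. If moreover $z_\parallel\le x_\parallel+\kappa^2\delta$, then \eqref{eq:hyp} gives $|z_\perp|\lesssim\kappa r$. In that case, by the bound on the angle, $z$ lies in a cylinder centered at $x$, parallel to $x-y$, of length $C\kappa^2\delta$ and radius $C\kappa r$. This cylinder does not depend on $w$, and its $\mu$-measure is at most $C\kappa^{d+1}r^{d-1}\delta$. Fix $\kappa=\kappa(d,B)$ so small that this is less than $\nu(V)$. Then some pair $(w,z)$ as above has $z_\parallel>x_\parallel+\kappa^2\delta$.

Let $q$ be the point of the segment from $(w,0)$ to $(z,r)$ whose first coordinate is $x_\parallel+\kappa^2\delta$. By \eqref{eq:hyp}, the distance from $(z,r)$ to the first axis is at most $6rz_\parallel/\delta$. Since $z_\parallel\le3(z_\parallel-\sigma)$, the distance from $q$ to that axis is at most $Cr$. The function $U$ increases at unit speed along the segment, so
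$$
\psi(x)\ge U(q)-|q-(x,0)|\ge\psi(w)+(x_\parallel+\kappa^2\delta-\sigma)-\Big(\kappa^2\delta+\frac{Cr^2}{\kappa^2\delta}\Big).
$$
On the other hand, $\varphi(x)\le\psi(w)+\ell(x-w)\le\psi(w)+x_\parallel-\sigma+Cr^2/\delta$. Subtracting gives $h(x)\lesssim r^2/\delta$.

Finally, $\int\psi\ud(\mu-\nu)\le W\le\int|x-y|\ud\pi$. Therefore
$$
\Phi(r)\le\int h\ud\mu\lesssim\int\frac{r^2}{\ell_s}\ud\pi\le2\int g(x-y)\ud\pi\le2\Phi(r),
$$
which proves \eqref{eq:inth}. \epr

Now test $\Phi(2r)$ and $\Phi(r/2)$ with the coupling $\pi$. Since $g_{2r}\le4g_r$ and $\ell_r-\ell_{r/2}\ge3r^2/(8\ell_r)$, \eqref{eq:inth} yields
\begin{equation}\label{eq:doubling}
\Phi(2r)\le4\Phi(r),\qquad\Phi(r/2)\le(1-c)\Phi(r)\qquad(0<r\le1).
\end{equation}
In particular, for small $\eps$, $\Phi(r)\asymp\eps$ implies $r\asymp\tau$.

\section{Policy and main result}

We first construct the bins, and then a feedback rule that keeps all of them stocked. We then describe the policy and bound its delay. Throughout this section, $r=2^{-J}$ for an integer $J\ge1$.

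\subsection{Binning along tubes}

A bin is identified with a point $b\in\Omega$, its \emph{hub}. The next lemma routes the empty trips through few hubs at a small cost.

\begin{lem}\label{lem:hubs}
There are a set $\cB\subset\Omega$ of $K\lesssim\Phi(r)r^{-(d+1)}$ hubs and a random triple $(Y^\circ,P,X^\circ)$, with $Y^\circ\sim\nu$, $P\in\cB$ and $X^\circ\sim\mu$, such that
\begin{equation}\label{eq:hubs}
\E\big[|P-Y^\circ|+\ell(X^\circ-P)\big]\le W+C\Phi(r).
\end{equation}
Moreover, on the event $P=b$, the point $X^\circ$ lies within $Cr$ of a line that depends only on $b$.
\end{lem}
{\bf Proof.} Select pairs from $\operatorname{supp}\pi$ one at a time. At each stage, take a shortest pair among those whose tubes miss all the tubes already selected. These pairs form a compact set, so a shortest one exists. By Lemma~\ref{lem:h}, the integral of $h$ over each tube is at least $cr^{d+1}$. By \eqref{eq:inth}, the selection stops after at most $C\Phi(r)r^{-(d+1)}$ stages. The hubs are the midpoints of the selected pairs.

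Given $s=(y,x)\in\operatorname{supp}\pi$, let $s'=(y',x')$ be the first selected pair whose tube meets $\cT_s$, and assign its midpoint $b$ to $s$. Let $(Y^\circ,X^\circ)\sim\pi$, and let $P$ be the assigned hub. The lengths $\delta,\delta'$ of $s,s'$ satisfy $\delta'\le\delta$ by construction, and $\ell_s\asymp\ell_{s'}$ by Lemma~\ref{lem:h}. We claim that
\begin{equation}\label{eq:point}
|b-y|+\ell(x-b)\le\delta+Cr^2/\ell_s .
\end{equation}
If $\delta'\le r$, then $y$ and $x$ are within $Cr$ of $b$. Both \eqref{eq:point} and the assertion about the line are then immediate.

Suppose that $\delta'>r$, so that $\delta\asymp\delta'$, and take $z\in\cT_s\cap\cT_{s'}$. By \eqref{eq:tri}, \eqref{eq:detour} and Lemma~\ref{lem:h}, both $c_\psi(y,z)$ and $c_\psi(z,x')$ are at most $Cr^2/\delta$. By \eqref{eq:tri} again, $|z-y|+|x'-z|-|x'-y|\lesssim r^2/\delta$. Both $z-y$ and $x'-z$ have length at least $\delta'/4$, so \eqref{eq:angle} shows that their directions differ by at most $Cr/\delta$. These directions are within $Cr/\delta$ of those of $s$ and $s'$ respectively. Hence the directions of $s$ and $s'$ differ by at most $Cr/\delta$.

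It follows that $x$ is within $Cr$ of the line through $y'$ and $x'$. It also follows that $b$ is within $Cr$ of a point of $[y,x]$ at distance at most $\delta/8+\delta'/8\le\delta/4$ from the midpoint. So \eqref{eq:detour} gives \eqref{eq:point}. Integrating and using \eqref{eq:inth} gives \eqref{eq:hubs}. \epr

Let $\mu_b(\mathrm dx)=\mathbb P(X^\circ\in\mathrm dx,\,P=b)$ and $p_b=\mathbb P(P=b)$. We discard the hubs with $p_b=0$.

\subsection{Balancing the bins}

Call a dyadic cube of side $2^ir$ an \emph{$i$-cube}. For $f\in\R^\cB$ and $0\le i<J$, let $f_i(x)$ be the conditional mean of $f(P)$ given that $X^\circ$ lies in the $i$-cube containing $x$. Set $f_J=0$. Define
$$
(\cL f)(b)=\sum_{i=0}^J2^{-i}\int\big(f(b)-f_i\big)\ud\mu_b .
$$
The matrix $\cL$ is symmetric, with nonpositive off-diagonal entries and positive row sums. Its quadratic form is
$$
\cE(f)=\langle f,\cL f\rangle=\sum_{i=0}^J2^{-i}\,\E\big(f(P)-f_i(X^\circ)\big)^2 .
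$$
For $\gamma\in(0,1]$, the matrix $A=(I+\gamma\cL)^{-1}$ is therefore symmetric, with nonnegative entries and row sums at most one. The policy will multiply the expected imbalance of the bins by $A$ at each step. The next lemma bounds the noise that accumulates in one bin.

\begin{lem}\label{lem:var}
For every $b\in\cB$ and every integer $H\ge2$,
$$
\sum_{t=0}^{H-1}\sum_{a\in\cB}p_aA^t(a,b)^2\lesssim\frac{J\log H}\gamma .
$$
\end{lem}
{\bf Proof.} We first show that
\begin{equation}\label{eq:trace}
p_af(a)^2\lesssim J\,\cE(f)\qquad\text{for all }a\in\cB,\ f\in\R^\cB .
\end{equation}
The measure $\mu_a\le\mu$ is carried by the $Cr$-neighborhood of a line, and $d\ge2$. So $\mu_a(Q)\lesssim2^{-i}\mu(Q)$ for every $i$-cube $Q$. On such a cube, $f_i-f_{i+1}$ is constant and equals the conditional mean of $f(P)-f_{i+1}(X^\circ)$. Hence
$$
\int(f_i-f_{i+1})^2\ud\mu_a\lesssim2^{-i}\,\E\big(f(P)-f_{i+1}(X^\circ)\big)^2 .
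$$
Also $\int(f(a)-f_0)^2\ud\mu_a\le\E(f(P)-f_0(X^\circ))^2$. Writing $f(a)=(f(a)-f_0)+\sum_{i<J}(f_i-f_{i+1})$ and applying the Cauchy--Schwarz inequality gives \eqref{eq:trace}.

Now let $v_t=A^t(\cdot,b)$. This vector is nonnegative, has sum at most one, and satisfies $v_{t-1}-v_t=\gamma\cL v_t$. For $\beta>0$, let $\chi(z)=\min\{(z-\beta)_+,\beta\}$ and $G(z)=\int_0^z\chi$. Then
$$
\sum_aG(v_{t-1}(a))-\sum_aG(v_t(a))\ge\gamma\langle\chi(v_t),\cL v_t\rangle\ge\gamma\,\cE(\chi(v_t)).
$$
The first inequality holds because $G$ is convex. The second follows from the signs of the off-diagonal entries and row sums of $\cL$, because $\chi$ is nondecreasing and $1$-Lipschitz with $\chi(0)=0$. Summing over $t$ gives $\sum_{t\ge1}\cE(\chi(v_t))\le G(1)/\gamma\le\beta/\gamma$.

For each $t$, at most $1/(2\beta)$ bins $a$ have $2\beta<v_t(a)\le4\beta$. By \eqref{eq:trace}, each of them satisfies
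$$
p_av_t(a)^2\le16p_a\chi(v_t(a))^2\lesssim J\,\cE(\chi(v_t)).
$$
So these terms, summed over $t\ge1$, contribute at most $CJ/\gamma$. All entries larger than $1/H$ are covered by $O(\log H)$ dyadic values of $\beta$. The smaller entries and the term $t=0$ contribute at most $2$. \epr

We next show that a drift $-\cL\theta$ can be produced cheaply, by moving each pickup point fictitiously by $O(r)$ before choosing its bin.

\begin{lem}\label{lem:steer}
There is $c_0\in(0,1)$ with the following property. Let $\theta\in\R^\cB$ with $\|\theta\|_\infty\le c_0/J$, and put $\bar\theta=2^{-J}\E\theta(P)$. Then there is a randomized rule that assigns to $X\sim\mu$ a hub $P^\theta$ with
$$
\mathbb P(P^\theta=b)=(1+\bar\theta)p_b-(\cL\theta)(b),\qquad
\E c_u(P^\theta,X)\lesssim\Phi(r).
$$
Moreover, $\E c_u(Y^\circ,P)\lesssim\Phi(r)$.
\end{lem}
{\bf Proof.} Define
$$
\mu_b^\theta(\mathrm dx)=\Big[1+\bar\theta-\sum_{i=0}^J2^{-i}\big(\theta(b)-\theta_i(x)\big)\Big]\mu_b(\mathrm dx),
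\qquad\mu^\theta=\sum_b\mu_b^\theta .
$$
For small $c_0$ the bracket lies in $[1/2,2]$. The mass of $\mu_b^\theta$ is the required probability. Put $\Theta(x)=\E[\theta(P)\mid X^\circ=x]$. The density of $\mu^\theta-\mu$ is $\sum_i2^{-i}F_i$, where $F_i=(\theta_i-\Theta)\mu$ for $i<J$ and $F_J=(\E\theta(P)-\Theta)\mu$. Each $F_i$ integrates to zero on every $i$-cube, and $|F_i|\le2B\|\theta\|_\infty$.

Let $D=\{(x,x')\in\Omega^2:\|x-x'\|_\infty\le2r\}$. We construct an antisymmetric function $k_i$, supported in $D$, such that
$$
\int k_i(x,x')\ud x=F_i(x'),\qquad|k_i|\lesssim2^ir^{-d}\|\theta\|_\infty .
$$
When $x,x'$ lie in the same $0$-cube, put $k_i=r^{-d}(F_i(x')-F_i(x))$. This accounts for $F_i-\bar F_i$, where $\bar F_i$ is the average of $F_i$ on $0$-cubes. On the grid of $0$-cubes inside an $i$-cube, $\bar F_i$ is the net inflow of a flow of size at most $2^{i+1}\|F_i\|_\infty$ on each edge. Indeed, average $\bar F_i$ successively over the $d$ coordinates. The $j$th difference sums to zero along each grid line in direction $j$, and its partial sums give the flow in that direction. On a pair of adjacent $0$-cubes, let $k_i$ be $r^{-d}$ times this flow.

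Put $k=\sum_i2^{-i}k_i$ and $\beta=4^{-d-1}B^{-1}r^{-d}$. Choose $c_0$ so that $|k|\le\beta$. Let $\Gamma^\theta$ be the measure with density $\beta+k/2$ on $D$, completed by mass on the diagonal so that its first marginal is $\mu$. By antisymmetry, its second marginal is $\mu^\theta$. The diagonal part lies between $\mu/2$ and $\mu$, so $\Gamma^\theta\le2\Gamma^0$.

The rule is as follows. Given $X$, draw $X'$ so that $(X,X')\sim\Gamma^\theta$. Then choose $b$ with probability $(\mathrm d\mu^\theta_b/\mathrm d\mu^\theta)(X')$. The law of $(X,X',P^\theta)$ is at most $8$ times its law for $\theta=0$. Since $c_u\ge0$, it suffices to bound the cost for $\theta=0$.

In that case we may take $(X',P^0)=(X^\circ,P)$. We have $|X-X^\circ|\le2\sqrt d\,r$. Given $(X^\circ,P)$, the vector $X-X^\circ$ has mean zero unless $X^\circ$ is within $2r$ of $\partial\Omega$, an event of probability at most $Cr$. Jensen's inequality gives
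$$
\E|X-P|\le\E|X^\circ-P|+4d\,\E g(X^\circ-P)+Cr^2 .
$$
Since $\E[|P-Y^\circ|+|X^\circ-P|]\ge W$, \eqref{eq:hubs} implies $\E g(X^\circ-P)\lesssim\Phi(r)$. Recalling that $r^2\lesssim\Phi(r)$, we obtain
$$
\E c_u(Y^\circ,P)+\E c_u(P,X)=\E|P-Y^\circ|+\E|X-P|-W\lesssim\Phi(r).
$$
Both terms on the left are nonnegative, which completes the proof. \epr

\subsection{The tube policy}

The policy has three parameters: the width $r=2^{-J}$, a stock level $S$, and a round length $H$. Put $\gamma=c_0/(JS)$. Arriving requests wait in a buffer and are \emph{admitted} in order of arrival, in rounds of $H$ requests. The vehicle waits whenever it has to admit a request and the buffer is empty. Initially it drives to a random point with law $\nu$.

At the start of a round, each bin is given $S$ \emph{dummy} requests. To serve a dummy means to drive to a new independent point with law $\nu$. Let $Z(b)$ be the number of items in bin $b$, minus $S$. A round has $H$ steps. As long as $\|Z\|_\infty\le S-2$ at the start of a step, put $\theta=\gamma AZ$ and proceed as follows.
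\begin{enumerate}
\item Admit the next request. Choose its bin by applying the rule of Lemma~\ref{lem:steer} to its pickup point.
\item Draw a number in $\{0,1,2\}$ with mean $1+\bar\theta$, and perform that many services. For each service, from the current position $y$, draw a bin from the law of $P$ given $Y^\circ=y$. Remove the oldest item of that bin and serve it.
\end{enumerate}
If $\|Z\|_\infty>S-2$ at the start of a step, the round has \emph{failed}. Each of its remaining steps then consists of admitting one request and serving it directly. At the end of every round, the vehicle serves the real requests left in the bins, discards the dummies, and drives to a new independent point with law $\nu$.

\begin{thm}\label{th:upper}
Fix $\eta\in(0,1)$. There are $C,\eps_0>0$, depending only on $d,B,\eta$, such that for $\eps\le\eps_0$ the tube policy with suitable $r,S,H$ satisfies
$$
T\le(1+\eta)\frac{\E\xi^2}{2\eps\,\E\xi}+C\Lambda(\eps)\log^4(1/\eps).
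$$
\end{thm}
{\bf Proof.} Constants may now depend on $\eta$, and $\eps$ is taken small. Put $L=\log(1/\eps)$ and $\eps_1=\eta\eps/(4\lambda)$.

The policy does not use a delivery point in any choice of bin until the vehicle leaves that point for the next service. Since deliveries are independent of pickups, the position $y$ in each service has law $\nu$ conditionally on everything used before. All conditioning below refers to this information. In particular, each service selects bin $b$ with conditional probability $p_b$. The sequences of moves in different rounds are independent and identically distributed, and they are independent of the arrival times.

Define the \emph{charge} of a step before failure as $c_u(b,X)$ for the admitted request and its bin, plus $c_u(y,b)$ for each service. Later steps have charge zero. A charge is at most $6\sqrt d$. By Lemma~\ref{lem:steer}, its conditional mean is at most $C_1\Phi(r)$. Let $r$ be the largest dyadic number with $C_1\Phi(r)\le\eps_1/4$, and set
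$$
S=\lceil C_2L^4\rceil,\qquad H=\lceil C_3KS/\eps_1\rceil,
$$
where $C_2,C_3$ are large constants. By \eqref{eq:doubling}, $\Phi(r)\asymp\eps$ and $r\asymp\tau$. Hence $K\lesssim\Lambda(\eps)$ and $J\lesssim L$. For small $\eps$ we also have $\log(HK)\lesssim L$, with a constant that does not depend on $C_2,C_3$.

\medskip
\noindent\emph{Failure is rare.} Let $Z_n$ be the value of $Z$ after $n$ steps of a round. Before failure, the conditional mean of $Z_{n+1}-Z_n$ is $-\cL\theta=-\gamma\cL AZ_n=AZ_n-Z_n$. So $Z_{n+1}=AZ_n+\zeta_n$, where the $\zeta_n$ are martingale differences. Set $\zeta_n=0$ from the time of failure on. Up to and including that time,
$$
Z_n(b)=\sum_{s<n}\langle A^{n-1-s}(\cdot,b),\zeta_s\rangle .
$$
Let $v\in[0,1]^\cB$. Then $|\langle v,\zeta_s\rangle|\le3$. The conditional variance of $\langle v,\zeta_s\rangle$ is at most $12\sum_ap_av(a)^2$, because a step has one admission and at most two services, and the admission goes to bin $a$ with probability at most $2p_a$. By Lemma~\ref{lem:var}, for fixed $n\le H$ and $b$, the conditional variances in the sum above add up to at most $V\lesssim J\log H/\gamma\lesssim L^3S$.

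By the inequality of \citet{Fre75}, this sum exceeds $z$ in absolute value with probability at most $2\exp(-z^2/(2V+2z))$. So a round fails with probability at most $2HK\exp(-cS/L^3)$. This is at most $\eps^2$ if $C_2$ is large enough.

\medskip
\noindent\emph{The overhead of a round.} Suppose that a real request $i$ is served from bin $b$ in part 2 of a step. By \eqref{eq:tri} and \eqref{eq:trip}, this takes time at most
$$
\xi_i+c_u(y,b)+c_u(b,X_i)+u(Y_i)-u(y).
$$
Both $c_u$ terms are charged in the same round. Call every other service, and the final drive of the round, an \emph{exceptional move}. An exceptional move from $y$ to $y'$ takes time at most $2\sqrt d\le3\sqrt d+u(y')-u(y)$.

Let the \emph{overhead} $O$ of a round be the sum of its charges, plus $3\sqrt d$ for each exceptional move. The bins never hold more than $2KS$ items in total. So there are at most $4KS$ exceptional moves, and at most $H$ more if the round fails. For large $C_3$,
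$$
\E O\le\eps_1H/4+3\sqrt d\,(4KS+H\eps^2)\le\eps_1H/2 .
$$
The conditional means of the charges add up to at most $\eps_1H/4$, and their conditional variances to at most $C\eps_1H$. Since $\eps_1H\asymp KS$, it follows that
$$
\E O^2\lesssim(\eps_1H)^2+\eps_1H+(KS)^2+H^2\eps^2\lesssim(\eps_1H)^2 .
$$
The inequality of \citet{Kin62} bounds the expected supremum of a random walk with step mean $-m<0$ and step variance $\sigma^2$ by $\sigma^2/(2m)$. Hence the overheads $O_1,O_2,\dots$ of the successive rounds satisfy, for every $j$,
\begin{equation}\label{eq:over}
\E R_j\lesssim KS,\qquad\text{where }R_j=\max_{0\le l\le j}\sum_{i=l+1}^j(O_i-\eps_1H).
\end{equation}

\medskip
\noindent\emph{The wait in the buffer.} Let $D_n$ be the time from the arrival of request $n$ to its admission. Let $k\le n$ be the last index with $D_k=0$. If there is none, take $k=1$ and note that $D_1\le\sqrt d$. The vehicle is busy from admission $k$ to admission $n$. The real requests it serves in that period are among $k,\dots,n-1$ and the at most $2KS$ requests already in the bins. The period meets at most $2+(n-k)/H$ rounds. Summing the bounds on the travel times, we find
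$$
D_n\le\max_{k\le n}\Big[\sum_{i=k}^{n-1}(\xi_i+\eps_1)-(t_n-t_k)\Big]+R_{\lceil n/H\rceil}+CKS .
$$
The maximum is the waiting time of customer $n$ in an initially empty $M/G/1$ queue with service times $\xi_i+\eps_1$. The second term is independent of the arrival times.

The integral of the buffer content over $[0,t]$ is at most $\sum_{t_n\le t}D_n$, and at most $2KS+1$ requests in the system are outside the buffer. The Pollaczek--Khinchine formula and \eqref{eq:over} therefore give
$$
T\le\frac{\lambda\E(\xi+\eps_1)^2}{2(\eps-\lambda\eps_1)}+CKS .
$$
The theorem follows from $\lambda\le1/\E\xi$, $\lambda\eps_1=\eta\eps/4$ and $KS\lesssim\Lambda(\eps)L^4$. \epr

Under the margin condition, Proposition~\ref{prop:margin} gives $\Lambda(\eps)=O(\eps^{-(d-\alpha)/(1+\alpha)})$. This yields the following corollary.

\begin{cor}\label{cor}
Under the margin condition with parameter $\alpha$,
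$$
T^\star=O\big(\eps^{-1}+\eps^{-\frac{d-\alpha}{1+\alpha}}\log^4(1/\eps)\big).
$$
If $d=2$ and $\alpha>1/2$, then $\limsup_{\eps\to0}\eps T^\star\le\E\xi^2/(2\E\xi)$.
\end{cor}

\section{Lower bound}

We now show that both terms in Theorem~\ref{th:upper} are needed, for every pair of densities. A policy may choose a request because its delivery point is convenient, so the position of the vehicle need not be independent of the waiting requests. The following lemma avoids this difficulty by looking at whichever of two consecutive requests arrived later.

\begin{lem}\label{lem:pairs}
Consider a policy with $T<\infty$. Let $\lambda t\,\Pi_t$ be the mean counting measure of the pairs $(Y_j,X_i)$ such that request $i$ is served immediately after request $j$ and is delivered by time $t$. Along some sequence $t\to\infty$, the marginals of $\Pi_t$ converge to $\nu$ and $\mu$ in total variation, and
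$$
\int|x-y|\ud\Pi_t\le W+\eps/\lambda+o(1),\qquad
\Pi_t\le\nu\otimes n_t+n'_t\otimes\mu,
$$
where $n_t,n'_t$ are measures on $\Omega$, each of mass at most $\lambda T+1+o(1)$.
\end{lem}
{\bf Proof.} Choose a sequence along which $\E N(t)$ is bounded. All but at most $N(t)+1$ of the requests that have arrived by time $t$ occur as the first member of a pair, and the same holds for the second member. This gives the marginals. The total distance traveled is at most $t$, so $\lambda(\E|X-Y|+\int|x-y|\ud\Pi_t)\le1+o(1)$. This gives the first inequality.

If $i$ arrived before $j$, then $i$ is in the system when $j$ arrives. If $i$ arrived after $j$, then on the arrival of $i$, request $j$ is either in the system or the last one delivered. Let $n_t$ be the mean counting measure of the pickup points of the requests in the system, averaged over $[0,t]$. Define $n'_t$ in the same way from their delivery points, including that of the last request delivered. The compensation formula for the marked Poisson process bounds the contributions of the two cases by $\nu\otimes n_t$ and $n'_t\otimes\mu$. \epr

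\begin{thm}\label{th:lower}
There are $c,C,\eps_0>0$, depending only on $d$ and $B$, such that for $\eps\le\eps_0$ every policy satisfies
$$
T\ge\frac{\E\xi^2}{2\eps\,\xi_{\max}}-C\qquad\text{and}\qquad T\ge c\,\Lambda(\eps).
$$
\end{thm}
{\bf Proof.} By \eqref{eq:trip}, the requests delivered in a time interval $(s,t]$ have total work at most $t-s+3\sqrt d$. Hence
$$
\xi_{\max}N(t)\ge\sup_{s\le t}\Big[\sum_{s<t_i\le t}\xi_i-(t-s)\Big]-3\sqrt d .
$$
The supremum is the workload of an $M/G/1$ queue, and its mean tends to $\lambda\E\xi^2/(2\eps)$. This proves the first bound.

For the second, assume that $T<\infty$. Fix $r\in(0,1]$, and let $\psi,\varphi,h$ be as in Section~\ref{sec:geo}. We have $h(x)-c_\psi(y,x)=\varphi(x)-\psi(y)-|x-y|$ and $\int\varphi\ud\mu-\int\psi\ud\nu=W+\Phi(r)$. So Lemma~\ref{lem:pairs} gives
$$
\Phi(r)-\eps/\lambda\le\int\big(h(x)-c_\psi(y,x)\big)\ud\Pi_t+o(1).
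$$
For $\omega\in(0,1)$, define
$$
G=\big\{(y,x)\in\Omega^2:\ c_\psi(y,x)\le(1-\omega)h(x),\ \ \omega h(y)\le h(x)\big\}.
$$
Outside $G$ the integrand is at most $\omega(h(x)+h(y))$. By \eqref{eq:inth}, we can fix $\omega=\omega(d,B)$ so that
\begin{equation}\label{eq:G}
\tfrac34\Phi(r)-\eps/\lambda\le\int_Gh(x)\ud\Pi_t+o(1).
\end{equation}

We next show that $G$ is thin. Let $(y,x)\in G$ have midpoint $m$. Since $c_\psi(y,m)+c_\psi(m,x)=c_\psi(y,x)$, the inequalities \eqref{eq:h} give
\begin{equation}\label{eq:inG}
|x-y|\le\frac{r^2}{\omega h(x)},\qquad h(m)\ge\omega h(x),\qquad h(y)\ge\omega h(x).
\end{equation}
Fix $m$ and $\beta>0$. Consider the vectors $v=x-y$ of the pairs in $G$ that have midpoint $m$ and satisfy $\beta/2<h(x)\le\beta$. They have $|v|\lesssim r^2/\beta$. For two such pairs $(y,x)$ and $(y',x')$, apply \eqref{eq:tri} to the points $y,m,x'$. This gives $|v|+|v'|-|v+v'|\le4\beta$. Fix a nonzero $v'$, if there is one, whose length is at least half the supremum of these lengths. By \eqref{eq:angle}, every $v$ lies within $C\sqrt{\beta|v|}\lesssim r$ of the line spanned by $v'$. So these vectors fill a volume of at most $Cr^{d+1}/\beta$.

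Change variables from $(y,x)$ to $(m,v)$ and sum over dyadic $\beta$. By \eqref{eq:inG} and \eqref{eq:inth},
\begin{equation}\label{eq:thin}
\iint_Gh(x)^2\ud y\ud x\lesssim r^{d+1}\sum_\beta\beta\,\vol\{h\ge\omega\beta/2\}
\lesssim r^{d+1}\int h\lesssim r^{d+1}\Phi(r).
\end{equation}

Define
$$
w_1(x)=\int h(x)\mathbf 1_G(y,x)\ud y,\qquad w_2(y)=\int h(x)\mathbf 1_G(y,x)\ud x .
$$
On $G$ we have $h(y)\asymp h(x)$, so \eqref{eq:thin} gives $\int h\,(w_1+w_2)\lesssim r^{d+1}\Phi(r)$. By Markov's inequality, for any $M>0$, the integral of $h$ over $\{\max(w_1,w_2)>Mr^{d+1}\}$ is at most $C\Phi(r)/M$. The marginals of $\Pi_t$ converge in total variation. Hence the pairs of $G$ with $w_1(x)>Mr^{d+1}$ or $w_2(y)>Mr^{d+1}$ contribute at most $C\Phi(r)/M+o(1)$ to the integral in \eqref{eq:G}. Fix $M$ so that $C/M\le1/4$.

On the remaining pairs we use $\Pi_t\le\nu\otimes n_t+n'_t\otimes\mu$. They contribute at most $BMr^{d+1}(n_t(\Omega)+n'_t(\Omega))$. Letting $t\to\infty$ along the sequence, we obtain
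$$
\tfrac12\Phi(r)\le\eps/\lambda+C(T+1)r^{d+1}.
$$
Choose $r$ with $\Phi(r)=4\eps/\lambda$. Then $r\asymp\tau$ by \eqref{eq:doubling}, so $T+1\gtrsim\Lambda(\eps)$. Since $T\ge1$ for small $\eps$ by the first bound, the proof is complete. \epr

Theorems~\ref{th:upper} and~\ref{th:lower} together give \eqref{eq:main}. In the planar case of Corollary~\ref{cor}, which includes the models of Proposition~\ref{prop:margin}(iii), they show that the tube policy is asymptotically within a factor $(1+\eta)\xi_{\max}/\E\xi$ of optimal. We do not know whether the logarithmic factor in \eqref{eq:main} can be removed in general.

Finally, \eqref{eq:main} also holds for any fixed number $k$ of vehicles, with $\rho=\lambda\E\xi/k$ and constants that depend on $k$. For the upper bound, assign each request to a vehicle chosen uniformly at random. For the lower bound, compare with an $M/G/1$ queue whose server has speed $k$, and form the pairs of Lemma~\ref{lem:pairs} separately for each vehicle, so that $\lambda T+1$ becomes $\lambda T+k$ and $\eps/\lambda$ becomes $k\eps/\lambda$.

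\begin{thebibliography}{13}

\bibitem[Bansal and Feldheim(2022)]{BanFel22}
\textsc{Bansal, N.} and \textsc{Feldheim, O.~N.} (2022). The power of two choices in graphical allocation. In \textit{Proc. 54th ACM Symposium on Theory of Computing}. arXiv:2106.06051.

\bibitem[Bertsimas and van Ryzin(1991)]{BvR91}
\textsc{Bertsimas, D.~J.} and \textsc{van Ryzin, G.} (1991). A stochastic and dynamic vehicle routing problem in the Euclidean plane. \textit{Oper. Res.}, \textbf{39} 601--615.

\bibitem[Caffarelli et~al.(2002)]{CafFelMcC02}
\textsc{Caffarelli, L.~A.}, \textsc{Feldman, M.} and \textsc{McCann, R.~J.} (2002). Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs. \textit{J. Amer. Math. Soc.}, \textbf{15} 1--26.

\bibitem[Forrow et~al.(2019)]{For19}
\textsc{Forrow, A.}, \textsc{H\"utter, J.-C.}, \textsc{Nitzan, M.}, \textsc{Rigollet, P.}, \textsc{Schiebinger, G.} and \textsc{Weed, J.} (2019). Statistical optimal transport via factored couplings. In \textit{Proc. 22nd International Conference on Artificial Intelligence and Statistics}.

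\bibitem[Freedman(1975)]{Fre75}
\textsc{Freedman, D.~A.} (1975). On tail probabilities for martingales. \textit{Ann. Probab.}, \textbf{3} 100--118.

\bibitem[Kanoria(2021)]{Kan21}
\textsc{Kanoria, Y.} (2021). Dynamic spatial matching. arXiv:2105.07329.

\bibitem[Kingman(1962)]{Kin62}
\textsc{Kingman, J.~F.~C.} (1962). Some inequalities for the queue $GI/G/1$. \textit{Biometrika}, \textbf{49} 315--324.

\bibitem[Klartag(2017)]{Kla17}
\textsc{Klartag, B.} (2017). Needle decompositions in Riemannian geometry. \textit{Mem. Amer. Math. Soc.}, \textbf{249}. arXiv:1408.6322.

\bibitem[Li et~al.(2014)]{LiSanWan14}
\textsc{Li, Q.-R.}, \textsc{Santambrogio, F.} and \textsc{Wang, X.-J.} (2014). Regularity in Monge's mass transfer problem. \textit{J. Math. Pures Appl.}, \textbf{102} 1015--1040.

\bibitem[Pavone et~al.(2010)]{PavTreFra10}
\textsc{Pavone, M.}, \textsc{Treleaven, K.} and \textsc{Frazzoli, E.} (2010). Fundamental performance limits and efficient policies for transportation-on-demand systems. In \textit{Proc. 49th IEEE Conference on Decision and Control}, 5622--5629.

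\bibitem[Swihart and Papastavrou(1999)]{SwiPap99}
\textsc{Swihart, M.~R.} and \textsc{Papastavrou, J.~D.} (1999). A stochastic and dynamic model for the single-vehicle pick-up and delivery problem. \textit{European J. Oper. Res.}, \textbf{114} 447--464.

\bibitem[Treleaven et~al.(2013)]{TrePavFra13}
\textsc{Treleaven, K.}, \textsc{Pavone, M.} and \textsc{Frazzoli, E.} (2013). Asymptotically optimal algorithms for one-to-one pickup and delivery problems with applications to transportation systems. \textit{IEEE Trans. Automat. Control}, \textbf{58} 2261--2276.

\bibitem[Tsybakov(2004)]{Tsy04}
\textsc{Tsybakov, A.~B.} (2004). Optimal aggregation of classifiers in statistical learning. \textit{Ann. Statist.}, \textbf{32} 135--166.

\end{thebibliography}
\end{document}
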